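\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\injdim}{\operatorname{inj.dim}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}

\title[A short proof of a lower bound for injective dimension]{A short proof of the lower bound for the injective dimension of $\mathscr{F}$-finite modules and holonomic $\mathscr{D}$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 13D45. Secondary 13N10, 13A35.}

\begin{abstract}
Let $R$ be a regular local ring containing a field. Dorreh proved that $\dim_R M-1\leq \injdim_R M$ when $M$ is $\mathscr{F}$-finite in positive characteristic, or $M=H^i_I(R)_f$ in characteristic zero. We give a short proof that makes no use of Bass numbers or of the structure of injective modules. If $\dim_R M=d\geq 2$, prime avoidance and Nakayama's lemma produce elements $x_1,\ldots,x_{d-1}$ with $H^{d-1}_{(x_1,\ldots,x_{d-1})}(M)\neq 0$.
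\end{abstract}

\maketitle

\section{Introduction}

All commutative rings in this note are Noetherian. For a module $M$ over such a ring $R$, we write $\dim_R M$ for the dimension of its support, $\injdim_R M$ for its injective dimension, and $H^i_I(M)$ for its local cohomology with respect to an ideal $I$.

Suppose that $R$ is regular and contains a field. The modules $M=H^i_I(R)$ then satisfy $\injdim_R M\leq\dim_R M$, by work of Huneke and Sharp \cite{HS} in positive characteristic and of Lyubeznik \cite{L} in characteristic zero. So do all $\mathscr{F}$-modules \cite{L1}. Hellus \cite{hel} showed that the inequality can be strict, while Puthenpurakal \cite{puthen} showed that it is an equality for the local cohomology of polynomial rings in characteristic zero. Our subject is the following theorem, according to which the two sides differ by at most one.

\begin{theorem}[Dorreh {\cite[Theorem 4.1]{D}}]\label{intro}
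Let $R$ be a regular local ring containing a field. Suppose that either
\begin{itemize}
\item[(i)] $R$ has characteristic $p>0$ and $M$ is an $\mathscr{F}$-finite module, or
\item[(ii)] $R$ has characteristic $0$ and $M=H^i_I(R)_f$ for an ideal $I$ and some $f\in R$.
\end{itemize}
Then $\dim_R M-1\leq\injdim_R M$.
\end{theorem}

Switala and Zhang \cite{SZ}, building on \cite{Z}, proved this bound for $\mathscr{F}$-finite modules over all regular rings of characteristic $p$ and for holonomic $\mathscr{D}$-modules over power series rings. Islam \cite{I} adapted their method to further rings of characteristic zero. The proofs in \cite{D} and \cite{SZ} both study the last term of a minimal injective resolution. Using Bass numbers and the injectivity of the modules $H^j_\fp(M)_\fp$, they show that a summand $E_R(R/\fp)$ of this term inherits a finiteness property from $M$. They then determine which primes $\fp$ this allows, and finish with an induction over localizations.

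We bypass these steps by exhibiting a nonzero local cohomology module of $M$ in degree $\dim_R M-1$. The point is that an $\mathscr{F}$-finite or holonomic module $L$ is a union of finitely generated submodules $N$ for which the \emph{quotient} $L/N$ has finitely many associated primes. For a general $x$, the map $H^1_{(x)}(N)\to H^1_{(x)}(L)$ is therefore injective away from the maximal ideal. If $\dim L\geq2$, Nakayama's lemma now shows that passing from $L$ to $H^1_{(x)}(L)$ lowers the dimension by at most one, and we can repeat.

The individual tools are classical. The stability of associated primes under Frobenius goes back to Peskine and Szpiro \cite{PS}, and is used in \cite{HS} and \cite{L1} to prove finiteness of associated primes. Its counterpart for $\mathscr{D}$-modules below is the familiar d\'evissage from Grothendieck's generic freeness lemma, applied to a good filtration. Our general element $x$ is what is usually called a filter regular element on $L/N$.

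Section 2 lists the facts that we quote, Section 3 carries out the two steps just described, and Section 4 deduces the theorem.

\section{Preliminaries}

From now on $(R,\fm)$ is a regular local ring containing a field. We put $S=R$ in characteristic $p>0$, and we let $S$ be the completion of $R$ in characteristic $0$. In both cases $S$ is flat over $R$ and has maximal ideal $\fn=\fm S$.

\medskip
\textbf{$\mathscr{D}$-modules.}
In characteristic $0$, Cohen's theorem gives $S=k[[t_1,\ldots,t_n]]$ for a field $k$. Let $\mathscr{D}$ be the ring of operators generated by $S$ and the partial derivatives $\partial_1,\ldots,\partial_n$. The $\partial_i$ commute with one another, and $\partial_i a=a\partial_i+\partial_i(a)$ for $a\in S$.

\begin{remark}\label{D}
We need the following facts about holonomic left $\mathscr{D}$-modules; see \cite[Chapter 3]{bjork} and \cite[2.2]{L}.
\begin{itemize}
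\item[a)] A holonomic module is finitely generated over $\mathscr{D}$.
\item[b)] $S$ is holonomic. If $L$ is holonomic, so are $L_f$ and $H^i_J(L)$ for every $f\in S$, every ideal $J$ and every $i$.
\end{itemize}
\end{remark}

\textbf{$\mathscr{F}$-modules.}
In characteristic $p$, let $F$ be the functor of base change along the Frobenius map of $S$. It turns multiplication by $a\in S$ into multiplication by $a^p$, and it is exact because $S$ is regular \cite{K}.

\begin{remark}\label{F}
We need two facts about an $\mathscr{F}$-finite module $L$, in the sense of \cite[Definition 2.1]{L1}.
\begin{itemize}
\item[a)] $L$ has a root: there are a finitely generated $S$-module $N_0$ and an injective $S$-linear map $\beta\colon N_0\to F(N_0)$ such that $L$ is the direct limit of
\[
N_0\xrightarrow{\ \beta\ }F(N_0)\xrightarrow{F(\beta)}F^2(N_0)\longrightarrow\cdots
\]
\cite[Proposition 2.3]{L1}.
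\item[b)] $H^i_J(L)$ is $\mathscr{F}$-finite for every ideal $J$ and every $i$ \cite[Proposition 2.10]{L1}.
\end{itemize}
\end{remark}

\section{Preliminary lemmas}

Call an $S$-module \emph{admissible} if it is $\mathscr{F}$-finite (in characteristic $p$) or holonomic (in characteristic $0$). The aim of this section is Proposition \ref{cut}, which cuts an admissible module by one element of $\fm$.

\begin{lemma}\label{chain}
An admissible module $L$ is the union of a chain $N_0\subseteq N_1\subseteq\cdots$ of finitely generated $S$-submodules such that every $\Ass_S(L/N_e)$ is finite.
\end{lemma}

\begin{proof}
For any ascending chain with union $L$, each $\Ass_S(L/N_e)$ is contained in
\[
\Sigma=\bigcup_{j\geq0}\Ass_S(N_{j+1}/N_j).
\]
So it suffices to find a chain of finitely generated submodules with $\Sigma$ finite.

\emph{Characteristic $p$.} Take a root $\beta\colon N_0\to F(N_0)$, and put $N_j=F^j(N_0)$ and $C=\coker\beta$. By exactness of $F$, the $N_j$ form a chain with union $L$, and $N_{j+1}/N_j\cong F^j(C)$. Choose a finite filtration of $C$ with factors $S/\fp_1,\ldots,S/\fp_r$, where the $\fp_i$ are prime. Then $F^j(C)$ has a filtration with factors $F^j(S/\fp_i)$. An element $a\in S$ acts on $S/\fp_i$ as zero if $a\in\fp_i$, and injectively otherwise. Hence the same is true of the action of $a^{p^j}$ on $F^j(S/\fp_i)$, and this module has no associated prime other than $\fp_i$. Thus $\Sigma\subseteq\{\fp_1,\ldots,\fp_r\}$.

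\emph{Characteristic $0$.} Let $N_0$ be the $S$-span of a finite set of generators of $L$ over $\mathscr{D}$, and put $N_{j+1}=N_j+\sum_i\partial_iN_j$. The relation $\partial_i a=a\partial_i+\partial_i(a)$ shows that the $N_j$ are finitely generated $S$-modules with union $L$. It also shows that the $\partial_i$ induce commuting $S$-linear endomorphisms $\xi_i$ of $G=\bigoplus_{j\geq0}N_{j+1}/N_j$. So $G$ is a module over the polynomial ring $T=S[\xi_1,\ldots,\xi_n]$, and it is generated by $N_1/N_0$. It therefore has a finite filtration with factors $T/P_1,\ldots,T/P_r$, where the $P_i$ are prime. Every nonzero element of $T/P_i$ has annihilator $P_i\cap S$ in $S$. Thus $\Sigma=\Ass_S G\subseteq\{P_1\cap S,\ldots,P_r\cap S\}$.
\end{proof}

Recall that $H^1_{(x)}(L)$ is the cokernel of the localization map $L\to L_x$.

\begin{proposition}\label{cut}
Let $L$ be admissible with $\dim_S L=d\geq2$. There is $x\in\fm$ such that $H^1_{(x)}(L)$ is admissible of dimension at least $d-1$.
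\end{proposition}

\begin{proof}
Admissibility holds for every $x$, by Remarks \ref{D}(b) and \ref{F}(b).

Fix $\fp\in\Supp_S L$ with $\dim S/\fp=d$. Lemma \ref{chain} gives a finitely generated submodule $N\subseteq L$ such that $N_\fp\neq0$ and $\Ass_S(L/N)$ is finite. Since $\fm S=\fn$, no nonmaximal prime of $S$ contains $\fm$. By prime avoidance in $R$, there is $x\in\fm$ lying neither in $\fp$ nor in any member of $\Ass_S(L/N)\setminus\{\fn\}$.

Choose a prime $\fq\supseteq\fp+xS$ with $\dim S/\fq=d-1$. As $d\geq2$, we have $\fq\neq\fn$. So $x$ acts injectively on $(L/N)_\fq$, and we get an exact sequence
\[
0=H^0_{(x)}\bigl((L/N)_\fq\bigr)\longrightarrow H^1_{(x)}(N_\fq)\longrightarrow H^1_{(x)}(L)_\fq .
\]
Suppose that the middle term is zero. Then $(N_\fq)_x$ is a quotient of $N_\fq$, so it is finitely generated over $S_\fq$. Since $x\in\fq$ acts surjectively on it, Nakayama's lemma gives $(N_\fq)_x=0$. This is impossible, because $N_\fp\neq0$ is a localization of $(N_\fq)_x$. Hence $\fq\in\Supp_S H^1_{(x)}(L)$.
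\end{proof}

\section{Main theorem}

We now prove Theorem \ref{intro}, in a slightly more precise form.

\begin{theorem}\label{main}
Let $M$ be as in Theorem \ref{intro}(i) or (ii), and put $d=\dim_R M$. Then $d-1\leq\injdim_R M$. If $d\geq2$, there are in fact $x_1,\ldots,x_{d-1}\in\fm$ such that $H^{d-1}_{(x_1,\ldots,x_{d-1})}(M)\neq0$.
\end{theorem}

\begin{proof}
The inequality is trivial for $d\leq1$, so let $d\geq2$. Since local cohomology is computed from an injective resolution, it is enough to prove the last assertion.

The module $L_0=S\otimes_R M$ is admissible. In case (i) it is $M$. In case (ii) it is $H^i_{IS}(S)_f$ by flat base change, and Remark \ref{D}(b) applies. A prime $\fp\in\Supp_R M$ with $\dim R/\fp=d$ is minimal in the support, so $R/\fp$ embeds in $M$. Then $S/\fp S$ embeds in $L_0$, and so $\dim_S L_0\geq\dim S/\fp S=d$.

Applying Proposition \ref{cut} a total of $d-1$ times, we obtain $x_1,\ldots,x_{d-1}\in\fm$ and admissible modules $L_j=H^1_{(x_j)}(L_{j-1})$ with $\dim_S L_j\geq d-j$. In particular $L_{d-1}\neq0$. The \v{C}ech complex on $x_1,\ldots,x_{d-1}$ is the tensor product of the complexes $R\to R_{x_j}$, so right exactness of the tensor product gives
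\begin{align*}
L_{d-1}&\cong S\otimes_R M\otimes_R H^1_{(x_1)}(R)\otimes_R\cdots\otimes_R H^1_{(x_{d-1})}(R)\\
&\cong S\otimes_R H^{d-1}_{(x_1,\ldots,x_{d-1})}(M).
\end{align*}
Therefore $H^{d-1}_{(x_1,\ldots,x_{d-1})}(M)\neq0$.
\end{proof}

\begin{remark}
In characteristic $0$ we used only that $S\otimes_R M$ is holonomic, so the proof covers all holonomic modules over $k[[t_1,\ldots,t_n]]$. Also, Theorem \ref{intro} extends at once to regular rings that are not local. Indeed, its hypotheses pass to $M_\fp$ (see \cite[Proposition 2.9(a)]{L1} for case (i)), and we have $\injdim_{R_\fp}M_\fp\leq\injdim_R M$ and $\dim_R M=\sup_\fp\dim_{R_\fp}M_\fp$. This recovers the main theorem of \cite{SZ}.
\end{remark}

\begin{remark}
The same argument proves $\dim_A M-1\leq\injdim_A M$ for every countably generated module $M$ over any complete local ring $A$. Take $R=S=A$ and let ``admissible'' mean ``countably generated''. This class is closed under $H^1_{(x)}(-)$, and $\Ass_A(L/N)$ is countable for every submodule $N$ of such a module $L$. The maximal ideal of a complete local ring is not a union of countably many nonmaximal primes \cite{B,SV}. So $x$ can still be chosen in Proposition \ref{cut}, and the rest of the proof is unchanged.
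\end{remark}

\begin{remark}
The bound is attained whenever $n=\dim R\geq1$. For $0\neq f\in\fm$, the module $M=R_f=H^0_{(0)}(R)_f$ satisfies (i) or (ii) and has $\dim_R M=n$. The ring $R_f$ is regular of dimension at most $n-1$, and its injective modules are injective over $R$. Hence $\injdim_R M\leq n-1$.
\end{remark}

\end{document}
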